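# A short proof of the equivalent kernel expansion for smoothing splines with varying smoothing parameter

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives an elementary proof of the pointwise expansion of spatially adaptive smoothing splines due to Wang, Du and Shen. The variational equation is tested against the unknown function multiplied by a hyperbolic cosine. The resulting inequality shows that the spline weights decay exponentially, that they are close to a Green's function, and that this Green's function is close to an explicit kernel. The asymptotic bias and the kernel representation follow, almost surely and uniformly in the smoothing parameter. No differential equation with variable coefficients is solved, and no empirical process theory is needed. Two examples show how the design condition and the kernel formula in the original statement must be read.

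## 1. Introduction

A smoothing spline is defined by a global minimization, yet it behaves like a local average. Consider observations

$$y_i=f_0(t_i)+\sigma(t_i)\epsilon_i\qquad(i=1,\ldots,n),$$

where the design points $t_i\in[0,1]$ may depend on $n$. The errors $\epsilon_1,\epsilon_2,\ldots$ are independent and identically distributed with mean zero and variance one, and are independent of the design. Let $W_2^m$ be the Sobolev space of functions on $[0,1]$ with $m\ge1$ square integrable derivatives. Given $\lambda>0$ and a positive function $\rho$, the adaptive smoothing spline $\hat f$ minimizes

$$\psi(f)=\frac1n\sum_{i=1}^n\sigma^{-2}(t_i)\{y_i-f(t_i)\}^2+\lambda\int_0^1\rho(s)\{f^{(m)}(s)\}^2\,ds\tag{1}$$

over $W_2^m$. Theorem 2 of Wang et al. (2013) expresses $\hat f(t)-f_0(t)$ at an interior point as the sum of an explicit bias, a kernel average of the errors and a remainder.

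For constant $\rho$, kernel approximations were developed by Silverman (1984), Messer (1991), Nychka (1995) and Eggermont & LaRiccia (2006a). Eggermont & LaRiccia (2006b) combined estimates of the Green's function with empirical process theory to obtain almost sure bounds that are uniform in $\lambda$. Shang & Cheng (2013) used eigenfunction expansions; their Corollary 3.7 identifies the bias under boundary conditions on $f_0$, or under an assumed decay of the reproducing kernel at the endpoints. Tuo & Zou (2024) obtained orders of magnitude and asymptotic normality for kernel ridge regression. For varying $\rho$, Abramovich & Grinshtein (1999) derived the equivalent kernel by the Wentzel–Kramers–Brillouin method. Wang et al. (2013) pass to a boundary value problem for an $m$-fold integral of $\hat f$, construct its Green's function, and bound the coefficients of $2m$ homogeneous solutions. They then transfer to a second Green's function and adapt the uniform bounds of Eggermont & LaRiccia (2006b).

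The present paper replaces the analysis of these differential equations by one weighted inequality, Lemma A1, which follows from the Leibniz rule. It applies to the discrete problem as well as to its limit, and three applications of it give all the required kernel estimates. The errors are then handled by Bernstein's inequality and summation by parts. The Appendix contains the complete proof.

The ingredients have earlier sources. We follow Eggermont & LaRiccia (2006b) in using an inner product that depends on $\lambda$, in viewing its reproducing kernel as a Green's function, and in comparing sums with integrals through total variation. Exponentially weighted test functions come from Combes & Thomas (1973) and Agmon (1982). A related energy argument for interpolating splines is due to Matveev; see Hangelbroek et al. (2010). Freezing the coefficients at a point is a classical device for elliptic equations. Our contribution is to combine these so that the Green's function never has to be constructed.

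Two points in the original statement require care. It leaves implicit a condition on the design, which holds automatically for both types of design discussed there. It also describes the kernel both as a Green's function and by a product formula, and these descriptions agree only asymptotically. We treat both descriptions, and §4 shows that neither qualification can be omitted.

## 2. Variational characterization of the estimator

Let $\omega_n$ be the empirical distribution function of the design and $\omega$ a distribution function with positive density $q$ on $[0,1]$. Write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_2$ for the $L_2$ norm, and put

$$D_n=\|\omega_n-\omega\|,\qquad r=\sigma^2/q,\qquad\beta=\lambda^{-1/(2m)}.$$

Integrals without limits are over $[0,1]$. For $u,g\in W_2^m$, define

$$A_n(u,g)=\int\frac{ug}{\sigma^2}\,d\omega_n+\lambda\int\rho u^{(m)}g^{(m)},\qquad A(u,g)=\int\frac{ug}{r}+\lambda\int\rho u^{(m)}g^{(m)},\tag{2}$$

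and let $N(g)=n^{-1}\sum_{i=1}^n\epsilon_ig(t_i)/\sigma(t_i)$.

Under the conditions of §3 and for large $n$, Lemma A1 shows that both forms are inner products equivalent to the usual one on $W_2^m$. Hence (1) has a unique minimizer, characterized by

$$A_n(\hat f-f_0,g)=N(g)-\lambda\int\rho f_0^{(m)}g^{(m)}\qquad(g\in W_2^m).$$

Fix $t\in(0,1)$. The Riesz representation theorem provides $K_n,K\in W_2^m$ such that

$$A_n(K_n,g)=A(K,g)=g(t)\qquad(g\in W_2^m).\tag{3}$$

Taking $g=K_n$ in the characterization gives the exact identity

$$\hat f(t)-f_0(t)=N(K_n)-\lambda\int\rho f_0^{(m)}K_n^{(m)}.\tag{4}$$

Set $J(t,s)=K(s)/r(s)$. This is the Green's function of

$$(-1)^m\lambda r\{\rho u^{(m)}\}^{(m)}+u=h$$

under the natural boundary conditions $\{\rho u^{(m)}\}^{(j)}=0$ at $0$ and $1$ for $0\le j<m$. Indeed, integration by parts shows that a solution satisfies $A(u,g)=\int hg/r$, so $u(t)=\int J(t,s)h(s)\,ds$ by (3).

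## 3. Asymptotic expansion of the estimator

We work under the four assumptions of Wang et al. (2013).

*Assumption 1.* Each of $\rho$, $q$ and $\sigma$ is positive and belongs to $C^{m+1}[0,1]$.

*Assumption 2.* The regression function $f_0$ belongs to $C^{2m}[0,1]$.

*Assumption 3.* As $n\to\infty$, both $\lambda\to0$ and

$$\Delta_n=D_nn^{-1/2}\beta^{m+1}\,[\max\{\log(1/\lambda),\log\log n\}]^{1/2}\to0.$$

*Assumption 4.* The errors satisfy $E(\epsilon_1^4)<\infty$.

Those authors discuss equally spaced designs and independent samples from $q$. In both cases $D_n=O\{(n^{-1}\log\log n)^{1/2}\}$ almost surely, by the law of the iterated logarithm in the second case. Therefore $(\beta D_n)^{m+1}\le\beta^{m+1}D_n^2=O(\Delta_n)$, and Assumption 3 implies

$$\beta D_n\to0.\tag{5}$$

We allow any design satisfying (5). For random designs, these limits are understood almost surely. Uniformity in $\lambda$ refers to any sequence of sets of smoothing parameters on which the limits in Assumption 3 and (5) are uniform. The letters $C$ and $c$ denote positive constants that do not depend on $n$, $\lambda$ or the design, and may change from line to line.

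Define

$$L(x)=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{e^{\mathrm i\xi x}}{1+\xi^{2m}}\,d\xi,\qquad Q(s)=\int_0^s\{r(z)\rho(z)\}^{-1/(2m)}\,dz,$$

and

$$J_0(t,s)=\beta Q'(s)L\{\beta|Q(t)-Q(s)|\}.\tag{6}$$

The even function $L$ is the equivalent kernel of the ordinary smoothing spline.

**Theorem 1.** *Suppose that Assumptions 1–4 hold, and that the design is equally spaced, is an independent sample from $q$, or is any other design satisfying (5). Fix $t\in(0,1)$. The following statements hold almost surely and uniformly in $\lambda$.*

*(a) The estimator has the expansion*

$$\begin{aligned}\hat f(t)={}&f_0(t)+\lambda(-1)^{m-1}r(t)\{\rho(t)f_0^{(m)}(t)\}^{(m)}+o(\lambda)+\frac1n\sum_{i=1}^n\frac{\sigma(t_i)}{q(t_i)}J(t,t_i)\epsilon_i\\&+O(\beta^m)\Delta_n+O(\beta^m)e^{-c\beta}.\end{aligned}\tag{7}$$

*(b) The Green's function satisfies*

$$|J(t,s)-J_0(t,s)|\le Ce^{-c\beta|s-t|}\qquad(0\le s\le1).\tag{8}$$

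*Moreover, (7) holds with $J_0$ in place of $J$ if $O\{(n\beta)^{-1/2}\log n\}$ is added to the remainder.*

*(c) The added term is unnecessary if the design is an independent sample from $q$, or if $m=1$, or if $\lambda\ge cn^{-2m/(4m+1)}$.*

*Remark 1.* Expansion (7) is that of Wang et al. (2013, Theorem 2). They identify $J$ as the Green's function and write it as

$$\beta\varrho(s)Q_\beta'(s)L\{\beta|Q_\beta(t)-Q_\beta(s)|\},\qquad Q_\beta'=Q'\{1+O(\beta^{-1})\},\quad\|\varrho\|=1+O(\beta^{-1}).\tag{9}$$

Since $J_0$ has height of order $\beta$, (8) expresses the same relative accuracy $O(\beta^{-1})$ in additive form. The kernel $J_0$ is itself of the form (9), with $\varrho=1$ and $Q_\beta=Q$, so part (c) gives the original statement literally. Outside the cases in (c), (7) can fail for every kernel of the form (9); see Example 2.

*Remark 2.* The proof gives the smaller term $O(\beta^2D_nn^{-1/2}\log n)$ in place of $O(\beta^m)\Delta_n$ when $\beta\ge\log n$. From Assumption 1 it uses only positivity, $\rho\in C^m$ and $q,\sigma\in C^1$. The exceptional null set does not depend on $\lambda$, so the smoothing parameter may be chosen from the data.

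The same estimates give the limiting distribution stated by Wang et al. (2013, Corollary 1).

**Corollary 1.** *Under the conditions of Theorem 1, let $\lambda=n^{-2m/(4m+1)}$ and $L_0=\int_{-\infty}^\infty L^2(x)\,dx$. Then $n^{2m/(4m+1)}\{\hat f(t)-f_0(t)\}$ is asymptotically normal with mean $(-1)^{m-1}r(t)\{\rho(t)f_0^{(m)}(t)\}^{(m)}$ and variance $L_0\,r(t)^{1-1/(2m)}\rho(t)^{-1/(2m)}$.*

## 4. Examples

This section explains the two qualifications in Theorem 1, and is not used in its proof. In both examples the errors are standard normal and Assumptions 1–4 hold.

*Example 1.* For general designs, (5) cannot be dropped, or even weakened to $\beta D_n=O(1)$. Take $m=1$, $\rho=q=\sigma=1$, $t=1/2$, $f_0(s)=(s-t)^2$ and $\beta=\log n$. Start from the points $i/n$ and move those within $2/\beta$ of $t$ to $t+2/\beta$. Then $D_n=O(\beta^{-1})$, and every remainder in (7) is $o(\lambda)$.

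All the values $f_0(t_i)$ are at least $4\lambda$. For noiseless data, replacing $f$ by $\max(f,4\lambda)$ does not increase (1), so the noiseless fit is at least $4\lambda$ everywhere. The bias in (7) is only $2\lambda$. For any nonrandom kernel, the actual remainder is therefore a number not less than $2\lambda$ plus a centred normal variable. It is at least $2\lambda$ with probability at least $1/2$, so (7) fails.

*Example 2.* Apart from its logarithm, the added term in Theorem 1(b) is necessary, however the factors in (9) are chosen. Take $m=2$, $t_i=i/n$, $q=1$, $\sigma^2(s)=e^{-2s}$, $\rho(s)=e^{2s}$ and $\beta=n^{1/6}$. Then $Q(s)=s$. Put $x=\beta(s-t)$. The end of the Appendix shows that, uniformly for bounded $x$,

$$J(t,s)=(\beta+x)L(x)+O(\beta^{-1}).\tag{10}$$

Let $\tilde J$ be a nonrandom kernel of the form (9), with $|\varrho|\le1+M/\beta$ and $|Q_\beta'-1|\le M/\beta$. For bounded $x>0$, Taylor's formula gives

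$$|\tilde J(t,s)|\le(\beta+2M)|L(x)|+Mx|L'(x)|+O(\beta^{-1}).$$

Here $L(x)=2^{-3/2}e^{-y}(\cos y+\sin y)$ with $y=2^{-1/2}x$, so there are points $x>2M$ with $L'(x)=0\ne L(x)$. On a fixed neighbourhood of such a point, $|J|-|\tilde J|\ge c$ for large $n$. This neighbourhood corresponds to at least $cn/\beta$ design points.

The kernel sums formed with $J$ and $\tilde J$ thus differ by a centred normal variable with standard deviation at least $c(n\beta)^{-1/2}=cn^{-7/12}$. The remainders in (7) are $O(n^{-2/3}\log n)$. Since (7) holds for $J$, it fails for $\tilde J$, even in probability.

## Appendix

This appendix proves Theorem 1, Corollary 1 and formula (10). We may assume that $\beta\ge1$ and that $\beta D_n$ is small.

### Proof of Theorem 1

For $0\le a\le1$, put

$$w(s)=\cosh\{a\beta(s-t)\},\qquad\|u\|_w^2=\int w\{u^2+\lambda(u^{(m)})^2\}.$$

Then $w(t)=1$ and $|w^{(j)}|\le(a\beta)^jw$. Partition $[0,1]$ into $\lceil\beta\rceil$ intervals of equal length, called cells. On each cell, $w$ varies by a factor of at most $e$.

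We first record two standard inequalities, with constants independent of $a$. By Taylor's formula, $v\in W_2^m$ is a polynomial of degree less than $m$ plus a remainder whose derivatives of orders $0,\ldots,m-1$ are bounded by $\|v^{(m)}\|_2$. All norms on these polynomials are equivalent, so $\|v^{(j)}\|\le C(\|v\|_2+\|v^{(m)}\|_2)$ for $j<m$. Rescaled to a cell $I$, this reads

$$\sup_I(u^{(j)})^2\le C\beta^{2j+1}\int_I\{u^2+\lambda(u^{(m)})^2\}.$$

Inserting the weight, and then maximizing or summing over cells, gives

$$\|w^{1/2}u^{(j)}\|\le C\beta^{j+1/2}\|u\|_w\quad(j<m),\qquad\|w^{1/2}u^{(j)}\|_2\le C\beta^j\|u\|_w\quad(j\le m),\tag{A1}$$

the case $j=m$ being immediate. Next, integration by parts gives $|\int h\,d(\omega_n-\omega)|\le D_n\int|h'|$ for absolutely continuous $h$. Hence, by (A1) and the Cauchy–Schwarz inequality,

$$|(A_n-A)(v,wu)|\le D_n\int|(\sigma^{-2}wuv)'|\le C\beta D_n\|u\|_w\|v\|_w.\tag{A2}$$

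**Lemma A1.** *There are $a_0,c>0$ such that, whenever $0\le a\le a_0$ and $\beta D_n\le a_0$,*

$$A(u,wu)\ge c\|u\|_w^2,\qquad A_n(u,wu)\ge c\|u\|_w^2\qquad(u\in W_2^m).$$

*Proof.* By the Leibniz rule,

$$A(u,wu)=\int w\{u^2/r+\lambda\rho(u^{(m)})^2\}+\lambda\sum_{j=1}^m\binom mj\int\rho\,w^{(j)}u^{(m)}u^{(m-j)}.$$

The first integral is at least $c\|u\|_w^2$. By (A1), the $j$th remaining term is bounded in absolute value by $C\lambda(a\beta)^j\beta^{2m-j}\|u\|_w^2\le Ca\|u\|_w^2$. Small $a$ therefore gives the first inequality, and (A2) gives the second. ∎

The case $a=0$, together with (A1), gives the equivalence of inner products used in §2.

We next introduce the kernel of the problem with coefficients frozen at $t$. The Fourier transform of $L$ shows that $L+(-1)^mL^{(2m)}=\delta_0$, where $\delta_z$ is the unit mass at $z$. By the residue theorem, $L$ is a finite sum of decaying exponentials on each half-line. Put $\gamma=Q'(t)$ and

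$$k(s)=r(t)\beta\gamma L\{\beta\gamma(s-t)\}.$$

Then $k\in W_2^m$. Since $(\beta\gamma)^{-2m}=\lambda r(t)\rho(t)$, there is $c_1>0$ such that

$$\frac{k}{r(t)}+(-1)^m\lambda\rho(t)k^{(2m)}=\delta_t,\qquad|k^{(j)}(s)|\le C\beta^{j+1}e^{-c_1\beta|s-t|}\quad(s\ne t,\ j\le2m).\tag{A3}$$

From now on, fix $a=\min(a_0,c_1,1)$.

**Lemma A2.** *The functions $K$, $K_n$ and $k$ satisfy*

$$\|K\|_w\le C\beta^{1/2},\qquad\|K_n-K\|_w\le C\beta^{3/2}D_n,\qquad\|K-k\|_w\le C\beta^{-1/2}.$$

*Proof.* Each bound is an application of Lemma A1. First, (3) and (A1) give

$$c\|K\|_w^2\le A(K,wK)=K(t)\le C\beta^{1/2}\|K\|_w.$$

Second, for $u=K_n-K$, (3) and (A2) give

$$c\|u\|_w^2\le A_n(u,wu)=(A-A_n)(K,wu)\le C\beta D_n\|K\|_w\|u\|_w.$$

Third, let $u=K-k$ and $g=wu$. By the Leibniz rule, (A1) remains true with $w^{-1/2}g^{(j)}$ in place of $w^{1/2}u^{(j)}$. Let $A^t$ be the form $A$ with the constants $r(t)$ and $\rho(t)$ in place of $r$ and $\rho$. Integration by parts and (A3) give

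$$A^t(k,g)-g(t)=\lambda\rho(t)\sum_{j=0}^{m-1}(-1)^j\big[k^{(m+j)}g^{(m-1-j)}\big]_0^1=O(\beta^{1/2}e^{-c\beta})\|u\|_w,$$

because $t$ is interior and $w^{1/2}(s)\le e^{c_1\beta|s-t|/2}$. Since $1/r$ and $\rho$ are Lipschitz,

$$|(A-A^t)(k,g)|\le C\int\beta|s-t|e^{-c_1\beta|s-t|/2}\,w^{-1/2}\big(|g|+\beta^{-m}|g^{(m)}|\big)\,ds\le C\beta^{-1/2}\|u\|_w,$$

by the Cauchy–Schwarz inequality. Therefore $c\|u\|_w^2\le A(u,g)=g(t)-A(k,g)\le C\beta^{-1/2}\|u\|_w$. ∎

Lemma A2 and (A1) give the pointwise bounds

$$|K^{(j)}(s)|+|K_n^{(j)}(s)|\le C\beta^{j+1}e^{-c\beta|s-t|}\quad(j<m),\qquad|K(s)-k(s)|\le Ce^{-c\beta|s-t|}.\tag{A4}$$

Let $V(u)=\int(\beta|u|+|u'|)$. Since $\int w^{-1}\le C/\beta$, the Cauchy–Schwarz inequality and (A1) show that $V(u)\le C\beta^{1/2}\|u\|_w$. Thus

$$V(K_n)\le C\beta,\qquad V(K_n-K)\le C\beta^2D_n,\qquad V(K-k)\le C.\tag{A5}$$

The errors enter only through the next lemma.

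**Lemma A3.** *Let $E_n=\{(n\beta)^{-1/2}+n^{-3/4}\}\log n$. Almost surely, for all large $n$, the bound $|N(u)|\le CE_nV(u)$ holds for all absolutely continuous $u$ and all $1\le\beta\le1/D_n$.*

*Proof.* Assumption 4 and the Borel–Cantelli lemma give $\max_{i\le n}|\epsilon_i|\le n^{1/4}$ for all large $n$, almost surely. The errors truncated at this level have mean $O(n^{-3/4})$ and variance at most one.

Bernstein's inequality states that a sum of $l$ independent centred variables, each bounded by $M$ and of variance at most one, exceeds $(2lx)^{1/2}+Mx$ in absolute value with probability at most $2e^{-x}$. Given the design, intervals $I$ determine at most $n^2$ nonempty sets $\{i:t_i\in I\}$. Apply the inequality to the centred truncated errors in each set, with $M=2n^{1/4}$ and $x=4\log n$. By the Borel–Cantelli lemma, almost surely for large $n$ and every interval $I$,

$$\Big|\sum_{t_i\in I}\epsilon_i\Big|\le C(n_I^{1/2}+n^{1/4})\log n,$$

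where $n_I$ is the number of design points in $I$.

A subinterval of a cell contains at most $n(C/\beta+2D_n)\le Cn/\beta$ design points. With $v=u/\sigma$, summation by parts on a cell $I$ therefore gives

$$\Big|\frac1n\sum_{t_i\in I}\epsilon_iv(t_i)\Big|\le CE_n\Big(\sup_I|v|+\int_I|v'|\Big)\le CE_n\int_I(\beta|v|+|v'|).$$

Sum over the cells and use $V(v)\le CV(u)$. ∎

*Part (a).* We evaluate the two terms of (4). Put $b=(-1)^{m-1}r\{\rho f_0^{(m)}\}^{(m)}$, which is continuous. Integrating by parts $m$ times, and using (A4) at the endpoints and then (A5), we obtain

$$\begin{aligned}-\int\rho f_0^{(m)}K_n^{(m)}&=\int bK_n/r+O(\beta^me^{-c\beta})\\&=\int b(s)J(t,s)\,ds+O(\beta D_n+\beta^me^{-c\beta})=b(t)+o(1).\end{aligned}\tag{A6}$$

The last step holds because $\int J(t,s)\,ds=A(K,1)=1$ and $|J(t,s)|\le C\beta e^{-c\beta|s-t|}$.

The kernel sum in (7) is exactly $N(K)$. By Lemma A3 and (A5),

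$$|N(K_n)-N(K)|\le C\beta^2D_nE_n\le C\beta^2D_nn^{-1/2}\log n.$$

If $\beta\ge\log n$, this is at most $C\beta^{2m+1}D_nn^{-1/2}\le C\beta^m\Delta_n$. Otherwise it is at most $C\lambda n^{-1/2}(\log n)^{2m+3}=o(\lambda)$. This proves (7).

*Part (b).* Let $p=rQ'$ and $k_0(s)=r(s)J_0(t,s)$, so that

$$k_0(s)=\beta p(s)L[\beta\{Q(s)-Q(t)\}],\qquad k(s)=\beta p(t)L\{\beta Q'(t)(s-t)\}.$$

The two arguments of $L$ have the same sign, have absolute value at least $c\beta|s-t|$, and differ by at most $C\beta(s-t)^2$. Also, $p$ and $Q'$ are continuously differentiable. The mean value theorem on the relevant half-line gives, for $j=0,1$ and $s\ne t$,

$$|k_0^{(j)}(s)-k^{(j)}(s)|\le C\beta^j(1+\beta|s-t|)^2e^{-c\beta|s-t|}.$$

With (A4), this proves (8). With (A5), it gives $V(K-k_0)\le C$, so by Lemma A3 replacing $J$ by $J_0$ changes the kernel sum by $O(E_n)$.

A sum of two positive numbers exceeds any weighted geometric mean of them, so

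$$\lambda+\beta^m\Delta_n\ge\lambda^{(2m+1)/(4m+1)}(\beta^m\Delta_n)^{2m/(4m+1)}\ge(D_nn^{-1/2})^{2m/(4m+1)}.\tag{A7}$$

Every design has $D_n\ge1/(2n)$, so the right side is at least $cn^{-3m/(4m+1)}$. The term $n^{-3/4}\log n$ in $E_n$ is therefore $o(\lambda+\beta^m\Delta_n)$ and is absorbed in (7). Only $(n\beta)^{-1/2}\log n$ remains.

*Part (c).* It suffices to show that $(n\beta)^{-1/2}\log n=o(\lambda+\beta^m\Delta_n)$. This is immediate if $\lambda\ge cn^{-2m/(4m+1)}$. For an independent sample it follows from (A7), because $\liminf(2n\log\log n)^{1/2}D_n=\pi/2$ almost surely (Mogul'skii, 1979). For $m=1$ it follows from

$$\lambda+\beta\Delta_n\ge\lambda^{7/10}(\beta\Delta_n)^{3/10}\ge c\beta^{-1/2}n^{-9/20}.$$

Neither the constants nor the null sets depend on $\lambda$, which proves the asserted uniformity. ∎

### Proof of Corollary 1

Here $\beta/n=\lambda^2$. By (4) and (A6), $\hat f(t)-f_0(t)=\lambda b(t)+o(\lambda)+N(K_n)$. Condition on the design. Lemma A2 gives $\|K_n-k\|_2=o(\beta^{1/2})$, while (A4) and (A5) give $\int|(K_n^2/\sigma^2)'|\le C\beta^2$. Hence

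$$n\operatorname{var}\{N(K_n)\}=\int\frac{K_n^2}{\sigma^2}\,d\omega_n=\int\frac{k^2}{r}+o(\beta)+O(\beta^2D_n)=\beta\{r(t)\gamma L_0+o(1)\}.$$

Each coefficient of $N(K_n)$ is $O(\beta/n)=o(\lambda)$, uniformly in $i$, so Lindeberg's condition holds. Finally, $r(t)\gamma=r(t)^{1-1/(2m)}\rho(t)^{-1/(2m)}$. The limit does not depend on the design, so the convergence also holds unconditionally. ∎

### Proof of (10)

In Example 2, put $h(s)=\beta L\{\beta(s-t)\}$ and $k_*(s)=e^{-t-s}h(s)$. Since $h+\lambda h^{(4)}=\delta_t$, differentiation gives

$$k_*/r+\lambda(\rho k_*'')''=e^{s-t}\{h+\lambda(h^{(4)}-2h''+h)\}=\delta_t+\lambda e^{s-t}(h-2h'').$$

The last term is $O(\beta^{-1})e^{-c_1\beta|s-t|}$. Test this equation against $wu$, where $u=K-k_*$. The endpoint terms are exponentially small, as in Lemma A2, so

$$c\|u\|_w^2\le u(t)-A(k_*,wu)\le C\beta^{-3/2}\|u\|_w.$$

By (A1), $\|K-k_*\|\le C\beta^{-1}$. Thus $J(t,s)=\beta e^{x/\beta}L(x)+O(\beta^{-1})$, which gives (10). ∎
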